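# Uniqueness of Equilibrium and Overborrowing in Sudden-Stop Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the standard infinite-horizon models of sudden stops have a unique equilibrium. In these models borrowing supports consumption, consumption supports the price of collateral, and that price sets the borrowing limit. The usual test for uniqueness requires this feedback to have a gain below one within the period. When income is the collateral, we prove that the test is valid. Equilibrium is unique, even allowing for sunspots and history dependence, and from every state the market borrows at least as much as a constrained planner. Both results hold at the parameter values of Bianchi (2011). When an asset is the collateral, the test fails. With constant dividends and a marginal loan-to-value ratio of up to about a quarter, the critical gain is $1/(1+R)$, where $R$ is the gross interest rate. We prove global uniqueness below this value and construct multiple equilibria just above it.

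*Keywords:* collateral constraints, sudden stops, uniqueness, pecuniary externalities.

*JEL classification:* C62, D62, E44, F41.

## 1 Introduction

Much of the case for macroprudential regulation rests on models in which borrowing limits depend on market prices. When households deleverage, the price of collateral falls and forces them to deleverage further (Mendoza, 2002, 2010). Individual borrowers ignore this effect, which suggests that they borrow too much in good times (Bianchi, 2011; Jeanne and Korinek, 2019).

The same feedback can make crises self-fulfilling. Schmitt-Grohé and Uribe (2021) find equilibria in which fear of such crises leads households to borrow too little. The policy conclusion therefore depends on two questions. When is the equilibrium that a researcher computes the only one? And must the market then borrow more than a planner would?

The literature approaches the first question through the *static gain*: the rise in the borrowing limit caused by an extra unit of current consumption. If it is below one, a binding constraint has only one solution within the period. This leaves open whether different expectations can sustain different equilibrium paths. To our knowledge, that question has not been settled for the stochastic infinite-horizon models used in practice.

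We study two endowment economies. In the *flow economy*, households borrow against the market value of their income. In the *stock economy*, they borrow against a long-lived asset. We obtain three results.

First, a static gain below one implies that the flow economy has exactly one equilibrium. Shocks need not be Markov, and agents may condition on sunspots and on the entire past.

Second, the same condition implies overborrowing. From any state, the market borrows at least as much as the constrained planner. Along any history of shocks, it also reaches its limit no later than the planner.

Third, the static test is invalid in the stock economy. The right condition is that $1+R$ times the gain be below one, which roughly halves the admissible feedback. We prove global uniqueness under a condition of this form on primitives. With constant dividends and moderate loan-to-value ratios, its constant cannot be improved. Just above the threshold, arbitrarily small anticipated changes in income can produce multiple equilibria.

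**Related Literature.** The closest work concerns multiplicity under collateral constraints. Korinek and Mendoza (2014), Jeanne and Korinek (2019) and Bianchi and Mendoza (2020) discuss slope conditions that exclude multiple solutions within a period. Schmitt-Grohé and Uribe (2017, 2021) construct self-fulfilling crises in stock and flow economies when the feedback is strong. Pierri and Reffett (2021) establish existence and construct ergodic selections in flow economies that may have many equilibria. We add uniqueness among all sequential equilibria, and multiplicity in stock economies at gains close to one half.

A second strand studies endogenous cycles. Schmitt-Grohé and Uribe (2019) and Jeanne and Korinek (2019) show that a binding constraint can make debt oscillate. Our multiplicity example uses this oscillation.

A third strand studies overborrowing. Lorenzoni (2008) and Dávila and Korinek (2018) obtain analytical results with three dates. Bianchi (2011) derives the wedge in the planner's Euler equation and compares the two borrowing rules numerically. We prove their ranking by a monotone comparison of Euler equations, in the tradition of Coleman (1991) and Deaton (1991). Benigno et al. (2013) show that adding production can reverse the comparison.

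Section 2 sets out the two economies. Section 3 treats income as collateral, Section 4 treats an asset as collateral, and Section 5 concludes. All proofs are in the appendix.

## 2 Borrowing limits that depend on prices

### 2.1 The model

**Environment.** Time is discrete and the horizon is infinite. Uncertainty is an event tree with root $0$. A node $s$ has date $t(s)$, predecessor $s^-$ and finitely many successors, each with positive probability. The expectation over these successors is $\mathbb E_s$. The tree may include sunspots.

Identical households borrow abroad at the gross rate $R\in(1,2]$ and have discount factor $\beta\in(0,1/R]$. Their tradable income, including any dividends, is $y_s\in[\underline y,\bar y]$, with $\underline y>0$. Given initial debt $D_{0^-}$, tradable consumption $c_s$ and new debt $D_s$ satisfy
$$c_s=y_s+D_s-RD_{s^-}.\tag{2.1}$$

**The household's borrowing decision.** Marginal utility $u_s'$ is positive, continuous and strictly decreasing, with $u_s'(0+)=\infty$. It may vary across nodes, for instance with the supply of nontradables. We assume that, for some $C\ge1$,
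$$u_s'(Cc)\le u_{s'}'(c)\quad\text{for all nodes }s,s'\text{ and all }c>0.\tag{2.2}$$
Write
$$m_s=u_s'(c_s),\qquad n_s=\beta R\,\mathbb E_s m,\qquad \mu_s=m_s-n_s.$$
A household facing the limit $\bar D_s$ chooses debt so that
$$D_s\le\bar D_s,\qquad\mu_s\ge0,\qquad\mu_s(\bar D_s-D_s)=0.\tag{2.3}$$

**The flow economy.** The limit is a fraction of income valued at market prices. The price of nontradables depends on aggregate tradable consumption, so in equilibrium $\bar D_s=L_s(c_s)$. We take $L_s$ to be continuous and assume
$$0\le\underline L\le L_s\le\bar L,\qquad(R-1)\underline L<\underline y,\qquad RD_{0^-}<y_0+\underline L.\tag{2.4}$$
Section 3.3 shows how the usual unbounded CES limit fits this description.

**The stock economy.** There is one good, and $u_s=u$ is twice continuously differentiable. An asset in unit supply pays dividends $d_s$ and trades among households at the price $q_s$. A household that ends the period with $k$ units may borrow $q_s(\phi-\kappa+\kappa k)$, where $0\le\kappa\le\phi<1$. Thus $\kappa$ is the marginal loan-to-value ratio.

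Setting $\kappa=\phi$ gives the constraint of Mendoza (2010) and Schmitt-Grohé and Uribe (2017). Setting $\kappa=0$ gives that of Jeanne and Korinek (2019), once their constant intercept is absorbed into debt and income.

In equilibrium $k=1$, so the limit is $\bar D_s=Q_s:=\phi q_s$. Put $e_s=\phi d_s\in[\underline e,\bar e]$, with $\underline e\ge0$ and $\bar e>0$. The first-order condition for the asset is
$$Q_s(m_s-\kappa\mu_s)=\beta\,\mathbb E_s[m(e+Q)].\tag{2.5}$$
We assume that households can repay the largest possible loan:
$$\bar Q:=\frac{\bar e}{R-1},\qquad\underline c:=\underline y-R\bar Q>0,\qquad D_{0^-}\le\bar Q.\tag{2.6}$$

### 2.2 Equilibrium

An *equilibrium* consists of processes $c>0$ and $D$ satisfying (2.1) and (2.3). In the stock economy it also includes a process $Q\ge0$ satisfying (2.5). We exclude Ponzi schemes, explosive saving and bubbles by requiring
$$R^{-t}\max_{t(s)=t}\bigl(|D_s|+Q_s\bigr)\to0,\tag{2.7}$$
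with $Q$ omitted in the flow economy. Since $\mu\ge0$, the date-$t$ expectation of $\beta^tm$ is at most $R^{-t}m_0$. Condition (2.7) therefore implies the household's transversality condition.

**Proposition 1 (Existence).** *Each of the two economies has an equilibrium.*

Existence needs no restriction on the gain. When uniqueness also holds, the equilibrium cannot depend on sunspots, because the equilibrium without sunspots remains one when they are added. If shocks are Markov, applying uniqueness from each node shows that the equilibrium is recursive in inherited debt and the current shock.

## 3 Income as collateral

### 3.1 Uniqueness

The static gain in the flow economy is the slope of $L_s$. The static test is
$$0\le L_s(c')-L_s(c)<c'-c\quad\text{for all }s\text{ and }c'>c.\tag{3.1}$$

**Proposition 2 (Uniqueness with flow collateral).** *Under (3.1), the flow economy has exactly one equilibrium.*

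To see why, suppose one equilibrium consumes more than another from the same debt. By (3.1), the limit is slack in the thriftier equilibrium. Its households must therefore be saving for some state in which they again consume less. Following such states, the gap in debt compounds at rate $R$ for ever, which (2.7) excludes.

### 3.2 Why the market borrows more than the planner

The constrained planner maximises expected utility subject to (2.1), (2.7) and $D_s\le L_s(c_s)$. It faces the households' limit but recognises that consumption moves it. Let $(c^P,D^P)$ be any optimal plan. We use only that it cannot be improved by a change at finitely many nodes.

**Proposition 3 (Overborrowing).** *Suppose that (3.1) holds and that the market and the planner inherit the same debt.*

1. *The market borrows at least as much as the planner: $D_0\ge D_0^P$.*
2. *The inequality is strict unless the two plans coincide along every history, up to and including the first node at which the market has $\mu>0$.*
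3. *If the market's limit is slack at $s$ and at all earlier nodes on the way to $s$, then $D_s\ge D^P_s$ and the planner's limit is slack at $s$.*

Any node can serve as the root, so part 1 ranks the two borrowing rules at every state. Part 3 shows that the planner never reaches its limit first. The proposition does not rank long-run average debt, because a crisis can push market debt below the planner's.

### 3.3 The standard calibration

Let utility be CRRA over a CES aggregate of tradables and nontradables, with weight $\omega$ on tradables and elasticity $\eta<1$. The nontradable endowment $y^N_s$ is bounded above and away from zero. Households can pledge a fraction $\phi\in(0,1)$ of income, so
$$L_s(c)=\phi\left[y_s+\frac{1-\omega}{\omega}\Bigl(\frac{c}{y_s^N}\Bigr)^{1/\eta}y_s^N\right].\tag{3.2}$$
This limit always violates (3.1), since its slope exceeds one when consumption is above
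$$c_s^*=y_s^N\left[\frac{\eta\omega}{\phi(1-\omega)}\right]^{\eta/(1-\eta)}.$$
The violation is harmless if borrowing up to the limit in that region would start a Ponzi scheme.

**Corollary 1 (CES preferences).** *Suppose that $RD_{0^-}<y_0+\phi\underline y$ and that, at every node,*
$$c_s^*\ge y_s,\qquad\phi y_s+\eta c_s^*\ge(1+\phi)\bar y/R.\tag{3.3}$$
*Then the conclusions of Propositions 2 and 3 hold for the limit (3.2).*

Bianchi (2011) sets $R=1.04$, $\beta=0.91$, $\phi=0.32$, $\omega=0.31$ and $\eta=0.83$. These values give $c^*_s>2.1\,y_s^N$. Suppose both endowments stay within 20% of one. Then $c_s^*>1.68>y_s$, and
$$\phi y_s+\eta c_s^*>1.65>1.53>(1+\phi)\bar y/R.$$
Uniqueness and overborrowing therefore hold for every such endowment process and every coefficient of risk aversion.

## 4 An asset as collateral

### 4.1 Uniqueness

Let $a(c)=-u''(c)/u'(c)$ denote absolute risk aversion. Differentiate (2.5) with respect to current consumption, holding next period's variables fixed. At $\mu=0$, the static gain is
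$$g=(1-\kappa)\,a(c)\,Q.\tag{4.1}$$

This calculation misses about half of the feedback. An extra unit of debt raises consumption today by one, and repaying it lowers consumption tomorrow by $R$. Both changes raise the price that households will pay for the asset today. This suggests that the relevant gain is $(1+R)g$.

To state a global condition, let $\bar a$ bound $a(c)$ for $c\ge\underline c$, and put
$$\ell=\min\Bigl\{\kappa,\frac{R}{(1+R)^2}\Bigr\}.$$
At usual interest rates, $\ell=\kappa$ for loan-to-value ratios up to almost a quarter.

**Proposition 4 (Uniqueness with stock collateral).** *The stock economy has exactly one equilibrium if*
$$\Gamma:=\bar a\bigl[(1+R)(1-\ell)\bar Q+\bar e-\underline e\bigr]<1.\tag{4.2}$$

With constant dividends and $\ell=\kappa$, the condition says that (4.1), evaluated at $\bar a$ and $\bar Q$, is below $1/(1+R)$. Dividend risk adds a term that is small when $R$ is near one, since $\bar e=(R-1)\bar Q$. With relative risk aversion $\gamma$, we can take $\bar a=\gamma/\underline c$.

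The argument of Section 3 does not apply here, because expectations move the limit directly. We instead use three inequalities that restrict how two equilibria can differ at a node. Each allows an error of a given size. If they hold at all successors of a node, they hold at the node itself with a proportionally smaller error. Working back from the distant future removes the error.

### 4.2 Multiplicity above the threshold

**Proposition 5 (Multiplicity with a static gain below one).** *Suppose there is no uncertainty, $\beta R=1$, $e$ is constant and $u$ is three times continuously differentiable. Fix $\bar c>\bar Q$, put $g=(1-\kappa)a(\bar c)\bar Q$, and assume*
$$\frac1{1+R}<g<1,\qquad\frac{\kappa}{1-\kappa}\ne(R-1)\left[g-\bar Q\,\frac{a'(\bar c)}{a(\bar c)}\right].\tag{4.3}$$
*Then there is an income path, and an open interval of initial debts, for which the stock economy has at least two equilibria. The limit is slack at date 0 in one, and $\mu_0>0$ in the other. Income, consumption and the value of collateral can be kept arbitrarily close to $\bar c+e$, $\bar c$ and $\bar Q$ at all dates in both equilibria.*

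The second condition in (4.3) excludes a knife-edge. It always holds if $\kappa=0$ and absolute risk aversion is nonincreasing. With constant relative or absolute risk aversion, it removes at most one value of $g$.

In the example, income is almost constant until a small, anticipated and permanent rise. The limit binds for a long spell before that date. Both equilibria pass the static test in every period.

Proposition 5 shows that (4.2) is sharp. Take $\kappa\le R/(1+R)^2$ and let absolute risk aversion be constant above $\underline c$, so that $\Gamma=(1+R)g$. Multiple equilibria then occur at values of $\Gamma$ arbitrarily close to one.

## 5 Conclusion

The static test is reliable when income is the collateral. It gives uniqueness among all sequential equilibria and implies that the market overborrows. When an asset is the collateral, its price responds to both the loan and its repayment, and the critical gain falls to $1/(1+R)$.

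Several questions remain. For $\kappa>R/(1+R)^2$ there is a gap between Propositions 4 and 5. Condition (4.2) also uses worst-case bounds on prices and consumption, so a calibrated economy may fail it and still have a unique equilibrium. Finally, our proofs do not cover production, or limits based on beginning-of-period holdings as in Bianchi and Mendoza (2018).

## References

Benigno, G., H. Chen, C. Otrok, A. Rebucci and E. R. Young (2013). Financial crises and macro-prudential policies. *Journal of International Economics* 89, 453–470.

Bianchi, J. (2011). Overborrowing and systemic externalities in the business cycle. *American Economic Review* 101, 3400–3426.

Bianchi, J. and E. G. Mendoza (2018). Optimal time-consistent macroprudential policy. *Journal of Political Economy* 126, 588–634.

Bianchi, J. and E. G. Mendoza (2020). A Fisherian approach to financial crises: lessons from the Sudden Stops literature. *Review of Economic Dynamics* 37, S254–S283.

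Coleman, W. J. (1991). Equilibrium in a production economy with an income tax. *Econometrica* 59, 1091–1104.

Dávila, E. and A. Korinek (2018). Pecuniary externalities in economies with financial frictions. *Review of Economic Studies* 85, 352–395.

Deaton, A. (1991). Saving and liquidity constraints. *Econometrica* 59, 1221–1248.

Jeanne, O. and A. Korinek (2019). Managing credit booms and busts: a Pigouvian taxation approach. *Journal of Monetary Economics* 107, 2–17.

Korinek, A. and E. G. Mendoza (2014). From sudden stops to Fisherian deflation: quantitative theory and policy. *Annual Review of Economics* 6, 299–332.

Lorenzoni, G. (2008). Inefficient credit booms. *Review of Economic Studies* 75, 809–833.

Mendoza, E. G. (2002). Credit, prices, and crashes: business cycles with a sudden stop. In S. Edwards and J. A. Frankel (eds), *Preventing Currency Crises in Emerging Markets*. University of Chicago Press.

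Mendoza, E. G. (2010). Sudden stops, financial crises, and leverage. *American Economic Review* 100, 1941–1966.

Pierri, D. and K. Reffett (2021). Memory, multiple equilibria and emerging market crises. Working Paper 2021-05, Universidad Carlos III de Madrid.

Schmitt-Grohé, S. and M. Uribe (2017). Adjustment to small, large, and sunspot shocks in open economies with stock collateral constraints. *Ensayos sobre Política Económica* 35, 2–9.

Schmitt-Grohé, S. and M. Uribe (2019). Deterministic debt cycles in open economies with flow collateral constraints. CEPR Discussion Paper 14248.

Schmitt-Grohé, S. and M. Uribe (2021). Multiple equilibria in open economies with collateral constraints. *Review of Economic Studies* 88, 969–1001.

# Technical appendix

## A Model background

For the stock economy, set $C=1$, $\underline L=0$ and $\bar L=\bar Q$. The last two inequalities in (2.4) then hold in both economies.

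### A.1 Bounds on debt, prices and consumption

Put $\rho=RC/(C+R-1)\in[1,R)$. Define $W_{-1}=|D_{0^-}|$ and $W_t=\rho W_{t-1}+\bar y$. Then $R^{-t}W_t\to0$. In the stock economy $\rho=1$, so $W_t$ grows linearly.

**Lemma 1.** *In any equilibrium, $D_s>-W_{t(s)}$. In the stock economy, also $Q_s\le\bar Q$ and $c_s\ge\underline c$.*

*Proof.* We first show that
$$D_s<\underline L\ \Longrightarrow\ Cc_s\ge\underline y-(R-1)D_s.\tag{A.1}$$
Suppose instead that $D_s<\underline L$ and $z:=\underline y-(R-1)D_s-Cc_s>0$. We construct a path $s=s_0,s_1,\dots$ with $m_{s_j}\ge m_s$ and $D_{s_j}\le D_s$.

The limit is slack at $s_j$, so $\mu_{s_j}\le0$. Since $\beta R\le1$, some successor $s_{j+1}$ has $m_{s_{j+1}}\ge m_{s_j}$. By (2.2), its consumption is at most $Cc_s$. The budget then gives
$$D_s-D_{s_{j+1}}\ge R(D_s-D_{s_j})+z.$$
The construction therefore continues, and $D_s-D_{s_j}\ge zR^{j-1}$ for $j\ge1$. This contradicts (2.7) and proves (A.1).

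If $D_s<0$, then (A.1) and (2.1) give
$$\Bigl(1+\frac{R-1}{C}\Bigr)(-D_s)\le\bar y-RD_{s^-}.$$
The bound $D_s>-W_{t(s)}$ follows by induction.

In the stock economy $m_s-\kappa\mu_s\ge n_s$. Hence (2.5) gives $Q_s\le(\bar e+\max_{s'}Q_{s'})/R$, where $s'$ ranges over the successors of $s$. Iterating and using (2.7) yields $Q_s\le\bar Q$. Finally, $c_s\ge\underline y$ by (A.1) if $D_s<0$, and $c_s\ge\underline y-R\bar Q$ by (2.1) otherwise. ∎

### A.2 A comparison lemma

Throughout the appendix, $\Delta x=x^A-x^B$ denotes the difference between two plans $A$ and $B$.

**Lemma 2.** *Consider the flow economy under (3.1). Let $B$ be an equilibrium. Let $A$ satisfy (2.1), the borrowing limit and $\mu^A\ge0$ at every node. If $\Delta D_{s^-}\ge0$, then $\Delta c_s\le0$.*

*Proof.* Suppose $\Delta c_s>0$. Then
$$\Delta D_s=R\,\Delta D_{s^-}+\Delta c_s\ge\Delta c_s>L_s(c_s^A)-L_s(c_s^B).$$
Since $D^A_s\le L_s(c_s^A)$, the limit is slack in $B$. Hence $n_s^B=m_s^B>m_s^A\ge n_s^A$, and some successor has $\Delta c>0$.

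That successor inherits a positive debt gap, so we can repeat the argument. After $j$ steps, $D^B\le\bar L-R^j\Delta D_s$. This contradicts (2.7). ∎

## B Proofs of the main propositions

### B.1 Proof of Proposition 1

Let $\pi_s$ be the probability of reaching $s$, and put
$$c_*=\min\bigl\{[\underline y-(R-1)\underline L]/C,\ y_0+\underline L-RD_{0^-}\bigr\}>0.$$
Choose $\iota_s\in(0,c_*)$ so small that $\pi_s(\beta R)^{t(s)}u_s'(\iota_s)>u_0'(c_*)$.

Consider all processes with $D_s\in[-W_{t(s)},\bar L]$ and, in the stock economy, $Q_s\in[0,\bar Q]$. They form a convex set that is compact in the product topology. Evaluate marginal utilities and $L_s$ at the truncated consumption $\hat c_s=\max\{y_s+D_s-RD_{s^-},\iota_s\}$. The map
$$D_s\mapsto\max\bigl\{-W_{t(s)},\min\{\bar D_s,D_s+\mu_s\}\bigr\},\qquad Q_s\mapsto\min\left\{\bar Q,\frac{\beta\,\mathbb E_s[m(e+Q)]}{(1-\kappa)m_s+\kappa n_s}\right\}$$
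sends this set continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point. There $D_s\le\bar D_s$, with $\mu_s\le0$ if $D_s<\bar D_s$ and $\mu_s\ge0$ if $D_s>-W_{t(s)}$.

The proof of (A.1) applies to $\hat c$. It needs only (2.7), the inequality $\mu\le0$ at slack nodes, and $y_s+D_s-RD_{s^-}\le\hat c_s$. Thus $\hat c_s\ge c_*>\iota_s$ whenever $D_s<\underline L$, so (2.1) holds at those nodes. As in Lemma 1, $D_s>-W_{t(s)}$ everywhere. Hence (2.3) holds.

Next, $\hat c_0\ge c_*$ whether or not $D_0<\underline L$. Since $\mu\ge0$,
$$\pi_s(\beta R)^{t(s)}m_s\le m_0\le u_0'(c_*).$$
Therefore $\hat c_s>\iota_s$, and (2.1) holds at every node. Finally, $\mu_s\ge0$ bounds the fraction in the map by $(\bar e+\bar Q)/R=\bar Q$, so (2.5) holds. ∎

### B.2 Proofs of Propositions 2 and 3 and Corollary 1

*Proposition 2.* Apply Lemma 2 to two equilibria in both orders. They have the same consumption at the root, and hence the same new debt. Induction over the tree gives uniqueness. Proposition 1 gives existence. ∎

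*Proposition 3.* The planner can lower $c_s$ and $D_s$ by a small amount and consume the proceeds at each successor. By (3.1), this respects every limit. Optimality therefore implies $\mu^P_s\ge0$. Lemma 2 applies with the planner as $A$, which proves part 1.

For part 2, suppose the plans have the same consumption and new debt at a node where $\mu_s=0$. Lemma 2 gives $m^P\ge m$ at every successor, while $n_s^P\le m_s^P=n_s$. The plans must therefore agree at every successor. Induction proves the claim.

For part 3, suppose that $D^P_{s^-}\le D_{s^-}$ and that the market's limit is slack at $s$. If $D_s^P>D_s$, then $c_s^P>c_s$, so $n_s^P\le m_s^P<m_s=n_s$. The planner then consumes more at some successor despite inheriting more debt, contrary to Lemma 2. Hence $D_s^P\le D_s$.

If $c_s^P\ge c_s$, it follows that $D_s^P<L_s(c_s)\le L_s(c_s^P)$. If $c_s^P<c_s$, then (2.1) and (3.1) give
$$D_s^P-c_s^P\le D_s-c_s<L_s(c_s)-c_s<L_s(c_s^P)-c_s^P.$$
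The planner's limit is slack in both cases. Induction along the history completes the proof. ∎

*Corollary 1.* Let $\gamma$ be relative risk aversion. The elasticity of $u_s'$ with respect to $c$ is at most $-\min\{\gamma,1/\eta\}$. Its elasticity with respect to $y^N$ is at most $|\gamma-1/\eta|$ in absolute value. Hence $u_s'(0+)=\infty$ and (2.2) holds.

Write $L_s(c)=\phi y_s+\eta c_s^*(c/c_s^*)^{1/\eta}$ and set $\bar L=(1+\phi)\bar y/R$. If a feasible plan has $D_{s^-}\ge\bar L$, then the budget and the limit give
$$c_s\le\eta c_s^*(c_s/c_s^*)^{1/\eta}.$$
This forces $c_s>c_s^*\ge y_s$, so $D_s>RD_{s^-}$. Repeating the argument contradicts (2.7).

Every feasible plan thus has $D_s<\bar L$. Replacing $L_s$ by $\min\{L_s,\bar L\}$ therefore changes neither the feasible plans nor the nodes at which the limit binds. By (3.3), the cap is reached at or before $c_s^*$. The capped limit satisfies (3.1), and it satisfies (2.4) with $\underline L=\phi\underline y$. ∎

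### B.3 Proof of Proposition 4

**Constants.** Define
$$K=(1-\ell)(1+R),\qquad\bar P=R\bar Q=\bar Q+\bar e,\qquad\Lambda=(K-1)\bar Q-\underline e,$$
$$G=\frac R{1+R},\qquad\tau=\Gamma\Bigl(1-\frac1R\Bigr),\qquad\theta=\frac1{R(1-\tau)}.$$
The definition of $\ell$, together with $\Gamma<1$ and $R\le2$, gives
$$\Lambda\ge(K-R)\bar Q>0,\quad\bar a(\bar P+\Lambda)=\Gamma,\quad\bar aK\bar Q<1,\quad(1-\ell)\bar a\bar P\le G,\quad\tau<G,\quad\theta<1.$$

**Two equilibria at one node.** Let $A$ and $B$ be equilibria, and drop the node subscript. Put $\varepsilon=R\,\Delta D_{s^-}$ and $\delta=\Delta D_s$, so that $\Delta c=\delta-\varepsilon$. Then $\Delta m$ has the sign of $\varepsilon-\delta$. By Lemma 1, $\log u'$ is $\bar a$-Lipschitz on the relevant range, so
$$|\Delta m|\le\bar a\max\{m^A,m^B\}\,|\varepsilon-\delta|.\tag{B.1}$$
Complementary slackness gives
$$\mu^A>0\Rightarrow\Delta Q\le\delta,\qquad\mu^B>0\Rightarrow\Delta Q\ge\delta.\tag{B.2}$$
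Define $V=m(e+Q)$, $\tilde m=(1-\kappa)m+\kappa n$ and $Z=\tilde mQ$. Then $n\le\tilde m\le m$, and (2.5) reads $Z=\beta\,\mathbb E_sV$. We use three identities:
$$\Delta V=m^A\Delta Q+(e+Q^B)\Delta m,\tag{B.3}$$
$$\Delta V=e\,\Delta m+\Delta Z+\kappa(\mu^A\Delta Q+Q^B\Delta\mu),\tag{B.4}$$
$$\Delta Z=\tilde m^A\Delta Q+Q^B[(1-\kappa)\Delta m+\kappa\,\Delta n].\tag{B.5}$$

**The three inequalities.** For $h\ge0$, let
$$H_h(x)=\max\bigl\{x,\ h-\tfrac\tau2(h-x),\ (1-\tau)h\bigr\}.$$
The three terms attain the maximum on $x\ge h$, $|x|\le h$ and $x\le-h$, respectively. The function is nondecreasing in $h$ and homogeneous of degree one in $(h,x)$.

Say that a node *has error $h$* if the following hold for both orderings of the two equilibria:

- **(I)** If $\varepsilon>h$, then $\Delta m\ge0$.
- **(II)** If $\varepsilon>h$, then $\Delta V-\ell\bar P\Delta m\le m^A[h+G(\varepsilon-h)]$.
- **(III)** $Y:=(\Delta V+\Lambda\Delta m)/m^A\le H_h(\varepsilon)$.

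**Lemma 3.** *If every successor of $s$ has error $h$, then $s$ has error $\theta h$. Moreover, $\varepsilon\ge h/R$ implies $\Delta m\ge0$ at $s$.*

*Proof.* Put $b=h/R$ and $h'=\theta h$, so that $b=(1-\tau)h'$. Every successor inherits the gap $R\delta$. Taking expectations of (I)–(III) gives
$$\delta>b\Rightarrow\Delta n\ge0,\qquad\delta<-b\Rightarrow\Delta n\le0,\tag{B.6}$$
$$\delta>b\Rightarrow\Delta Z-\ell\bar Q\Delta n\le n^AU,\quad\text{where }U:=b+G(\delta-b),\tag{B.7}$$
$$\Delta Z+(\Lambda/R)\Delta n\le n^AH_b(\delta).\tag{B.8}$$

*Step 1: a price bound when $\delta>b$.* Put
$$p=\frac{Q^B}{\bar Q}\in[0,1],\qquad\lambda=\frac{\ell R(1-p)}{1-\ell}\in[0,1),\qquad\sigma=\frac{1-\lambda}{1+R}.$$
Since $\Delta n\ge0$, (B.8) implies $\Delta Z+(K/R-1)\bar Q\Delta n\le n^A\delta$. Average this inequality and (B.7), with weights $\lambda$ and $1-\lambda$. The coefficient on $\Delta n$ becomes $-\ell Q^B$. Using (B.5) and $\kappa\ge\ell$, we obtain
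$$\tilde m^A\Delta Q+(1-\kappa)Q^B\Delta m\le n^A[b+(1-\sigma)(\delta-b)].\tag{B.9}$$

*Step 2: if $\delta>b$ and $\Delta m<0$, then $Y\le b$ and $\varepsilon<b$.* Here $\Delta\mu<0$, so $\mu^B>0$ and $\Delta Q\ge\delta$. Put $X=-\Delta m/m^A>0$. Since $\tilde m^A\ge n^A$, (B.9) gives
$$[\tilde m^A-(1-\sigma)n^A](\Delta Q-b)\le(1-\kappa)Q^BXm^A.$$
The bracket is affine in $n^A\in[0,m^A]$, so it is at least $\min\{1-\kappa,\sigma\}\,m^A$. Both $1$ and $(1-\kappa)/\sigma$ are at most $K/(1-\lambda)$. Hence
$$\Delta Q-b\le X\bar Q\,\frac{Kp}{1-\lambda}.$$
The bound $\ell(1+R)^2\le R$ gives $\lambda K\le(K-1)(1-p)$. It follows that
$$(1-\lambda)(K-1+p)\ge K-1+p-\lambda K\ge Kp,$$
and therefore
$$\Delta Q-b\le X[(K-1)\bar Q+Q^B].\tag{B.10}$$
By (B.3), $Y=\Delta Q-X(e+Q^B+\Lambda)$. As $e+\Lambda\ge(K-1)\bar Q$, this proves $Y\le b$.

Now add $X(\Delta Q-b)\le X(\bar Q-Q^B)$ to (B.10). This gives $(1+X)(\Delta Q-b)\le XK\bar Q$. By (B.1), $X/(1+X)\le\bar a(\delta-\varepsilon)$. Thus
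$$\delta-b\le\Delta Q-b\le\bar aK\bar Q(\delta-\varepsilon)<\delta-\varepsilon,$$
so $\varepsilon<b$.

If $\varepsilon\ge b$ and $\Delta m<0$, then $\delta>b$, and this step gives a contradiction. That proves the last claim of the lemma, and also (I) for $h'$.

*Step 3: a bound when $\Delta\mu\le0$.* Put $\chi=e+\Lambda(1-1/R)$, so that $0\le\bar a\chi\le\tau$. By (B.4),
$$m^AY=\Bigl[\Delta Z+\frac\Lambda R\Delta n\Bigr]+\kappa\mu^A\Delta Q+\Bigl(\kappa Q^B+\frac\Lambda R\Bigr)\Delta\mu+\chi\Delta m.$$
By (B.2), $\kappa\mu^A\Delta Q\le\kappa\mu^A\delta\le\mu^AH_b(\delta)$. Together with (B.8), this gives
$$Y\le H_b(\delta)+\chi\,\Delta m/m^A.\tag{B.11}$$
Suppose in addition that $\Delta m>0$ and $\delta\le b$. Then $\Delta n>0$, so $\delta\ge-b$ by (B.6). Using (B.1),
$$Y\le b-\tfrac\tau2(b-\delta)+\tau(\varepsilon-\delta)\le b+\tau\varepsilon=h'+\tau(\varepsilon-h').\tag{B.12}$$

*Step 4: inequality (III).* First let $\Delta m<0$. We claim that $Y\le b$, which suffices because $b\le H_{h'}(\varepsilon)$. Step 2 covers $\delta>b$. For $\delta\le b$, use (B.11) if $\Delta\mu\le0$. If $\Delta\mu>0$, (B.2) and (B.3) give $Y\le\Delta Q\le\delta\le b$.

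Next let $\Delta m\ge0$, so that $\delta\le\varepsilon$. There are four cases.

- If $\Delta\mu>0$, then (B.1)–(B.3) give $Y\le\delta+\Gamma(\varepsilon-\delta)\le\varepsilon$.
- If $\Delta\mu\le0$ and $\Delta m=0$, then $\delta=\varepsilon$ and (B.11) gives $Y\le H_b(\varepsilon)$.
- If $\Delta\mu\le0$, $\Delta m>0$ and $\delta>b$, then (B.11) gives $Y\le\delta+\tau(\varepsilon-\delta)\le\varepsilon$.
- In the remaining case (B.12) applies. Its right side is at most $\varepsilon$ when $\varepsilon\ge h'$, and at most $h'-\frac\tau2(h'-\varepsilon)$ otherwise.

In every case $Y\le H_{h'}(\varepsilon)$.

*Step 5: inequality (II).* Let $\varepsilon>h'$, so that $\Delta m\ge0$. If $\delta\le b$ and $\Delta\mu\le0$, then $\Delta m>0$, and (II) follows from (B.12) and $\tau<G$. In the other cases we show that
$$\Delta V\le m^AU+\bar P\Delta m.\tag{B.13}$$
If $\delta\le b$ and $\Delta\mu>0$, then $\Delta Q\le\delta\le U$, and (B.3) gives (B.13).

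If $\delta>b$, then (B.9) gives $\Delta Q<\delta$, so $\mu^B=0$. Consequently
$$\Delta Z\ge n^A\Delta Q+Q^B\Delta n,\qquad0\le\frac{\Delta n}{n^A}=1-\frac{m^B}{n^A}\le\frac{\Delta m}{m^A}.$$
Now (B.7) yields $\Delta Q\le U+(\bar Q-Q^B)\Delta m/m^A$, and (B.3) again gives (B.13).

Finally, (B.13), (B.1) and $(1-\ell)\bar a\bar P\le G$ imply
$$\Delta V-\ell\bar P\Delta m\le m^A[U+G(\varepsilon-\delta)]=m^A[b+G(\varepsilon-b)].$$
Since $b\le h'$, this proves (II). ∎

**Removing the error.** By Lemma 1, $|\varepsilon|$ grows at most linearly with the date. Also $Y\le\bar P+\Lambda$ at every node. We can therefore choose $h_T=O(T)$ so that, at every date-$T$ node, (I) and (II) are vacuous and $Y\le(1-\tau)h_T$.

By Lemma 3, each date-$t$ node has error $\theta^{T-t}h_T$ for all $T\ge t$. Letting $T\to\infty$ shows that every node has error zero. The last claim of Lemma 3 then gives $\Delta m\ge0$ whenever $\varepsilon\ge0$.

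At the root $\varepsilon=0$. Using both orderings gives $\Delta m=0$, and hence $\delta=0$. Inequality (III) in both orderings then gives $\Delta V=0$, and hence $\Delta Q=0$. By induction the two equilibria agree at every node. Proposition 1 gives existence. ∎

### B.4 Proof of Proposition 5

Choose units so that $\bar Q=1$ and $e=R-1$. Put $\hat Q_t=(e+Q_{t+1})/R$. Since $\beta R=1$, (2.5) becomes
$$\frac{u'(c_t)}{u'(c_{t+1})}=\frac{\hat Q_t/Q_t-\kappa}{1-\kappa}.\tag{B.14}$$
Thus $\mu_t$ has the sign of $\hat Q_t-Q_t$.

**A reference path.** We use parameters $\nu>0$, $T\ge3$ and $\zeta\ge0$, to be chosen in that order. Set $Q_t=1$ and $D_t=1-\nu$ for $t\ge T$. At earlier dates set $D_t=Q_t$, where
$$Q_{T-1}=1-\nu,\qquad Q_t=\hat Q_t-\zeta\quad(1\le t\le T-2),\qquad Q_0=\hat Q_0.$$
Set $c_{T-1}=\bar c$, and let (B.14) determine consumption at all other dates. Take $D_{-1}=D_0$ and define income by (2.1). Income is then constant from $T$ onwards.

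For small $\nu$ and then small $\zeta$, this path is an equilibrium. It is uniformly close to the constants in the proposition, and (2.6) holds strictly. If $\zeta>0$, then $\mu_t>0$ for $1\le t\le T-1$.

**Two nearby families.** Hold income fixed and vary $x=D_{T-1}$ near $1-\nu$. For $t\ge T$, set $D_t=x$, $Q_t=1$ and $c_t=y_T-(R-1)x$. For $t=T-1,\dots,1$, set $Q_t=D_t$, obtain $c_t$ from (B.14), and obtain $D_{t-1}$ from (2.1). If $\zeta>0$ and $x$ is close enough to $1-\nu$, all equilibrium conditions hold from date 1 onwards.

Whenever $D_0<\hat Q_0$, there are two ways to complete the path at date 0:

- *Slack:* set $Q_0=\hat Q_0$ and $c_0=c_1$.
- *Binding:* set $Q_0=D_0$ and obtain $c_0$ from (B.14), so that $\mu_0>0$.

Each is an equilibrium for the initial debt $D_{-1}=(y_0+D_0-c_0)/R$. At $x=1-\nu$, both reduce to the reference path.

Let dots denote derivatives in $x$ at that point. It suffices to show that
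$$\dot c_1\ne0,\qquad|\dot c_0|<|\dot D_0|\ \text{ for both completions}.\tag{B.15}$$
Indeed, $\hat Q_0-D_0=(e+c_1-y_1)/R$. The first condition therefore makes this gap positive on one side of $x=1-\nu$. By the second, the two implied initial debts move in the same direction as $x$ moves to that side. Their ranges then share an open interval.

For fixed $\nu$ and $T$, the derivatives are continuous in $\zeta$. We may therefore verify (B.15) at $\zeta=0$ and then take $\zeta>0$ small.

**The derivatives.** At $\zeta=0$, we have $c_t=\bar c$ for $t\le T-1$ and $Q_{T-1-i}=1-\nu R^{-i}$. Define
$$w_i=R-\frac1{g(1-\nu R^{-i})},\qquad w=R-\frac1g.$$
Condition (4.3) and $R\le2$ give $|w|<1$. For small $\nu>0$, the $w_i$ are nonzero and $\sup_i|w_i|<1$.

Differentiating (2.1) and (B.14) along the binding family gives
$$R\dot D_{t-1}=\dot D_t-\dot c_t,\qquad R\dot c_{T-1-i}=w_i\,\dot c_{T-i}\quad(1\le i\le T-1).$$
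At date $T-1$, they give
$$\dot c_{T-1}=\xi(\nu):=\frac1{a(\bar c)}\left[\frac1{(1-\nu)(1-\kappa+\kappa\nu)}-(R-1)a(c_T)\right].$$
Here $c_T$ depends on $\nu$ through (B.14), but not on $T$. Since $\xi(0)=1-w>0$, we have $\dot c_1\ne0$ for small $\nu>0$.

Solving the recursions, with the empty product equal to one, yields
$$R^{T-1}\dot c_1=R\,\xi\,w_1\cdots w_{T-2},\qquad R^{T-1}\dot D_0=1-\xi\sum_{j=0}^{T-2}w_1\cdots w_j.$$
As $T\to\infty$, it follows that $R^{T-1}\dot c_0\to0$ for both completions, while
$$R^{T-1}\dot D_0\to\alpha(\nu):=1-\xi(\nu)S(\nu),\qquad S(\nu):=\sum_{j\ge0}w_1\cdots w_j.$$
Hence (B.15) holds for large $T$, provided that $\alpha(\nu)\ne0$.

**The limit is nonzero.** The series $S$ and its termwise derivative converge uniformly near $\nu=0$. There $S(0)=1/(1-w)$, so $\alpha(0)=0$. Using $w_i'(0)=-R^{-i}/g$ and $R-w=1/g$, we find
$$S'(0)=-\frac1{g(1-w)}\sum_{i\ge1}w^{i-1}R^{-i}=-\frac1{1-w}.$$
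Equation (B.14) gives $dc_T/d\nu=1/g$ at $\nu=0$, so
$$g\,\xi'(0)=\frac{1-2\kappa}{1-\kappa}-(R-1)\frac{a'(\bar c)}{a(\bar c)}.$$
Since $g(1-w)=1-(R-1)g$, these expressions combine to give
$$g(1-w)\,\alpha'(0)=\frac\kappa{1-\kappa}-(R-1)\left[g-\frac{a'(\bar c)}{a(\bar c)}\right].$$
This is nonzero by (4.3). Thus $\alpha(\nu)\ne0$ for all sufficiently small $\nu>0$. ∎
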